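\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NW}{\mathrm{NW}}

\title{On the Optimality of Nash Welfare among Welfarist Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
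A \emph{welfarist rule} allocates indivisible goods by maximizing a fixed monotone ordering of the agents' utility vectors.
Prior work has singled out the maximum Nash welfare (MNW) rule as the only such rule that bounds envy by a fixed number of goods.
However, MNW ensures only a $\Theta(1/\sqrt{n})$ fraction of the maximin share for $n$ agents, and these characterizations leave open whether another welfarist rule does better.
We show that none does.
More generally, under a mild non-degeneracy condition, a scale-invariant property can be guaranteed by some welfarist rule if and only if it can be guaranteed by a weighted Nash rule with scale-invariant tie-breaking.
No continuity, symmetry, or additivity of the rule is assumed.
We use this reduction to determine the best welfarist guarantees exactly for the maximin share, its pairwise and ordinal variants, and approximate envy-freeness up to one good under subadditive utilities.
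The bounds persist for integer utilities and, with one agent fewer in the share-based bounds, for anonymous rules on normalized utilities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Heirs who split an estate, students who compete for course seats, and colleagues who share out equipment all have to divide items that cannot be cut.
The field of \emph{fair division} asks what can be promised to each participant in such situations, and which procedures keep these promises \citep{BramsTa96,Moulin03}.

Two kinds of promises have received the most attention.
The first compares bundles: an allocation is \emph{envy-free up to one good (EF1)} if any envy disappears once a suitable good is removed from the envied bundle \citep{LiptonMaMo04,Budish11}.
The second sets a threshold: the \emph{maximin share (MMS)} of an agent is the utility that she can secure by splitting the goods into $n$ bundles, where $n$ is the number of agents, and taking the worst one \citep{Budish11}.
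For additive utilities, it is not always possible to give every agent her maximin share \citep{KurokawaPrWa18}, but a fraction $7/9$ of it can always be given \citep{HuangZh25}.

A classic way to pick an allocation is to use a \emph{welfarist rule}, which ranks the vectors of utilities once and for all and returns an allocation whose vector is ranked highest.
The best-known example in our setting is the \emph{maximum Nash welfare (MNW)} rule, which ranks vectors by their product.
\citet{CaragiannisKuMo19} proved that MNW is EF1 and Pareto optimal.
They also showed that its worst-case approximation of the maximin share is exactly
\[
  \pi_n = \frac{2}{1+\sqrt{4n-3}},
\]
which tends to zero as $n$ grows.
It is natural to hope that a different ranking would perform better, and on individual instances this does happen.

\begin{example}
\label{ex:intro}
Consider three agents with additive utilities over goods $c, g_2, h_2, g_3, h_3$.
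\begin{itemize}
  \item $u_1(c) = 5$, and $u_1(g_j) = 8$ and $u_1(h_j) = 2$ for $j \in \{2,3\}$.
  \item $u_j(g_j) = 2$ and $u_j(h_j) = 1$ for $j \in \{2,3\}$.
  \item All other values are $0$.
\end{itemize}
The maximin share of agent~$1$ is $8$, and that of the other agents is $0$.
MNW gives agent~$1$ only the good~$c$, worth $5$.
The \emph{maximum harmonic welfare (MHW)} rule, which maximizes $\sum_i (1 + 1/2 + \dots + 1/u_i)$, gives her $c$ together with $g_2$ or $g_3$, so every agent receives her full share.
Now multiply $u_2$ and $u_3$ by $10$.
This has no effect on which allocations are fair, but MHW now also leaves agent~$1$ with only~$c$.
\end{example}

For a given rule, one can look for a rescaling of this kind by hand.
It is much less clear that one always exists, since a ranking may be discontinuous, may treat agents differently, and may behave differently at every scale.

Existing characterizations do not answer this question.
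\citet{Suksompong23} and \citet{YuenSu23} showed, under regularity assumptions, that MNW is the only welfarist rule that ensures EF1.
\citet{CelineSuTe26} obtained the same conclusion for envy-freeness and proportionality up to $k$ goods.
These proofs chain together comparisons that the fairness notion forces on the rule at different scales, and they rely on the notion having a slack of boundedly many goods.
A multiplicative guarantee has much more slack and forces no such equalities.
Moreover, uniqueness fails for integer utilities, where MHW \citep{MontanariScSu25} and many other rules \citep{CelineSuYu24} ensure EF1, as well as for two agents with normalized utilities \citep{EckartPsVe24}.

In this paper, we characterize the scale-invariant guarantees that welfarist rules can offer, and we use the characterization to find the best such guarantees for several standard fairness notions.

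\subsection{Our Results}

We allow a welfarist rule to be defined by an arbitrary monotone total preorder on utility vectors.
We consider properties of allocations that are \emph{scale-invariant}, meaning that they are unaffected when an agent's utilities are multiplied by a constant.
We also require the property to be \emph{inclusive}: in some instance with identical goods, it must give every agent at least two goods.
The usual envy-based and share-based notions, together with their approximate and weighted versions, meet both requirements.
Formal definitions are in Section~\ref{sec:prelim}.

In Section~\ref{sec:favorable}, we let the rule break ties in the most favorable way.
We show that if some weakly Paretian welfarist rule achieves such a property, then so does a \emph{weighted Nash rule}, with one weight vector that works for all instances (Theorem~\ref{thm:favorable}).
This holds even if the original rule is defined only on integer utilities.
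One consequence is that, up to tie-breaking, no EF1 welfarist rule for integer utilities has a scale-invariant guarantee that MNW lacks (Corollary~\ref{cor:uniform}).

In Section~\ref{sec:arbitrary}, we require every allocation that the rule may choose to have the property.
We show that the rule can then be replaced by a weighted Nash rule whose tie-breaking is itself welfarist and scale-invariant (Theorem~\ref{thm:arbitrary}).

In Section~\ref{sec:applications}, we apply the first of these theorems to obtain the bounds in Table~\ref{tab:results}.
The positive directions in the table are known guarantees of MNW, and the first two and the last of them were known to be tight \emph{for MNW} in their respective settings.
Our contribution is that they cannot be improved by any welfarist rule.
We also show that normalizing the utilities is of little help to anonymous rules.

\begin{table}[t]
\centering
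\begin{tabular}{llll}
\toprule
\textbf{Notion} & \textbf{Utilities} & \textbf{Attainable if and only if} & \textbf{Result} \\
\midrule
$\alpha$-MMS & additive & $\alpha \le \pi_n$ & Theorem~\ref{thm:additive} \\
$\alpha$-pairwise MMS & additive & $\alpha \le (\sqrt5-1)/2$ & Theorem~\ref{thm:additive} \\
$1$-out-of-$d$ MMS & additive & $d \ge 2n-1$ & Theorem~\ref{thm:additive} \\
$\alpha$-EF1 & subadditive & $\alpha \le 1/4$ & Theorem~\ref{thm:subadditive} \\
\bottomrule
\end{tabular}
\caption{The best guarantees of welfarist rules for $n \ge 2$ agents. Each holds for both real and integer utilities, and each is achieved by MNW.}
\label{tab:results}
\end{table}

It is classical that an ordering which is \emph{itself} scale-invariant must be of Nash type; see \citet{KanekoNa79} and the survey by \citet{dAspremontGe02}.
Here only the property is invariant, and the rule need not be.
In this respect our results resemble the Hunt--Stein theorem in statistics, by which invariant testing problems for suitable groups have invariant minimax solutions \citep[Chapter~8]{LehmannRo05}.
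That theorem averages over the group, whereas our orderings cannot be averaged.
We instead use a steering argument in the style of \citet{Blackwell56} for the first theorem, and an extremal argument on sumsets for the second.

\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} $\I$ has a set $N = \{1,\dots,n\}$ of $n \ge 2$ agents, a finite set $M$ of goods, and for each agent~$i$ a monotone utility function $u_i : 2^M \to \R_{\ge 0}$ with $u_i(\varnothing) = 0$.
The function $u_i$ is \emph{additive} if $u_i(S) = \sum_{g \in S} u_i(g)$ for all $S$, \emph{XOS} if it is a pointwise maximum of additive functions, and \emph{subadditive} if $u_i(S \cup T) \le u_i(S) + u_i(T)$ for all $S, T$.
Each of these classes is contained in the next.
The \emph{unit instance} with $m$ goods has $u_i(S) = |S|$ for all $i$ and $S$.

An \emph{allocation} $\A = (A_1,\dots,A_n)$ partitions $M$ among the agents.
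Its \emph{utility vector} is $u(\A) = (u_1(A_1),\dots,u_n(A_n))$, and $X(\I)$ denotes the set of all utility vectors of $\I$.
A vector is \emph{positive} if all of its coordinates are positive, and an allocation is positive if its utility vector is.
As in the characterizations cited above, we only consider instances that have a positive allocation.

Products, quotients, logarithms, and inequalities of vectors are taken coordinatewise, and $\one = (1,\dots,1)$.
For a positive vector $t$, the \emph{rescaled instance} $t\I$ has utility functions $t_1u_1,\dots,t_nu_n$, so that $X(t\I) = tX(\I)$.

For $S \subseteq M$, let $\mu_i^d(S)$ be the maximum of $\min_k u_i(S_k)$ over all partitions $(S_1,\dots,S_d)$ of $S$.
For $\alpha \in (0,1]$, an allocation $\A$ is
\begin{itemize}
  \item \emph{$\alpha$-MMS} if $u_i(A_i) \ge \alpha\,\mu_i^n(M)$ for all $i$;
  \item \emph{$\alpha$-pairwise MMS ($\alpha$-PMMS)} if $u_i(A_i) \ge \alpha\,\mu_i^2(A_i \cup A_j)$ for all $i \ne j$;
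  \item \emph{$1$-out-of-$d$ MMS} if $u_i(A_i) \ge \mu_i^d(M)$ for all $i$;
  \item \emph{$\alpha$-EF1} if for all $i, j$ with $A_j \ne \varnothing$, some $g \in A_j$ satisfies $u_i(A_i) \ge \alpha\,u_i(A_j \setminus \{g\})$;
  \item \emph{PROP$k$} if for all $i$, some set $S$ of at most $k$ goods satisfies $u_i(A_i \cup S) \ge u_i(M)/n$.
\end{itemize}
EF1 stands for $1$-EF1.

\subsection{Welfarist Rules}

The following definition lets us treat real, integer, and bounded utilities together.

\begin{definition}
Let $\K \in \{\Q, \R\}$.
A set $D \subseteq \K_{>0}$ is \emph{thick} if for every finite $F \subseteq \K_{>0}$, there exists $c \in \K_{>0}$ with $cF \subseteq D$.
\end{definition}

The examples that we need are $\R_{>0}$ and $(0,1/2]$ with $\K = \R$, and $\Z_{>0}$ with $\K = \Q$.
We write $D_0 = D \cup \{0\}$ and call an instance \emph{$D$-valued} if $u_i(S) \in D_0$ for all $i$ and $S$.
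Since each agent receives each bundle in some allocation, this is equivalent to $X(\I) \subseteq D_0^n$.

A \emph{welfare ordering} on $D_0^n$ is a total preorder $\succeq$ such that $x \ge y$ implies $x \succeq y$.
The associated \emph{welfarist rule} chooses a \emph{$\succeq$-optimal} allocation, that is, one whose utility vector is maximal under $\succeq$.
The ordering is
\begin{itemize}
  \item \emph{weakly Paretian} if $x \succ y$ whenever $x_i > y_i > 0$ for all $i$;
  \item \emph{anonymous} if it is indifferent between any vector and its permutations;
  \item \emph{scale-invariant} (for $D = \R_{>0}$) if $x \succeq y$ implies $tx \succeq ty$ for all positive $t$.
\end{itemize}
Every non-decreasing welfare function defines a welfare ordering, and so does leximin.

Let $\Delta = \{\lambda \in \R_{\ge 0}^n : \sum_i \lambda_i = 1\}$.
For $\lambda \in \Delta$, the \emph{weighted Nash welfare} of a vector $x$ is $\NW_\lambda(x) = \prod_i x_i^{\lambda_i}$, where $0^0 = 1$.
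An allocation is \emph{$\lambda$-optimal} if it maximizes $\NW_\lambda(u(\A))$.
MNW corresponds to $\lambda = \one/n$.

\subsection{Properties}

Fix $n$.
A \emph{class} $\C$ is a set of $\K_{>0}$-valued instances with $n$ agents that is closed under rescaling by vectors in $\K_{>0}^n$.
A \emph{property} $P$ on $\C$ specifies, for each instance in $\C$, which allocations satisfy it.

\begin{definition}
A property $P$ on $\C$ is
\begin{itemize}
  \item \emph{scale-invariant} if the same allocations satisfy $P$ in $\I$ and in $t\I$, for all $\I \in \C$ and $t \in \K_{>0}^n$;
  \item \emph{inclusive} if $\C$ contains a unit instance in which every allocation satisfying $P$ gives at least two goods to each agent.
\end{itemize}
A welfare ordering $\succeq$ on $D_0^n$ \emph{guarantees} $P$ if, in every $D$-valued instance of $\C$, all $\succeq$-optimal allocations satisfy $P$.
It is \emph{compatible} with $P$ if, in every such instance, at least one $\succeq$-optimal allocation satisfies $P$.
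\end{definition}

The five notions above are scale-invariant.
They are also inclusive, because in a unit instance with sufficiently many goods, each of them is violated when some agent receives at most one good.

Given a welfare ordering $\succeq$, its \emph{strict refinement} is the strict total order obtained by breaking the ties of $\succeq$ lexicographically.
If $x \ge y$ and $x \ne y$, then the refinement ranks $x$ above $y$.
Moreover, an allocation that is optimal for the refinement is $\succeq$-optimal.
Hence, we have the following.

\begin{proposition}
\label{prop:refine}
If a welfare ordering guarantees $P$, then its strict refinement is weakly Paretian and is compatible with $P$.
\end{proposition}

\section{Favorable Tie-Breaking}
\label{sec:favorable}

We begin with compatibility, the weaker of the two requirements.
Some Pareto condition is needed here, since the ordering that ties all vectors is compatible with every satisfiable property.

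\begin{theorem}
\label{thm:favorable}
Let $D$ be thick, and let $P$ be a scale-invariant and inclusive property on a class $\C$.
The following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
  \item Some weakly Paretian welfare ordering on $D_0^n$ is compatible with $P$.
  \item There is a positive $\lambda \in \Delta$ such that every instance in $\C$ has a $\lambda$-optimal allocation satisfying $P$.
\end{enumerate}
\end{theorem}

We prove the theorem through two lemmas.
The first concerns a game in which we repeatedly pick a set of vectors and an opponent multiplies the current position by a member of that set.
It is a finite form of Blackwell's approachability theorem for the negative orthant, and we prove it with the usual exponential potential \citep{Blackwell56,CesaBianchiLu06}.

\begin{lemma}
\label{lem:steer}
Let $R_1,\dots,R_r$ be finite nonempty subsets of $\R_{>0}^n$.
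Suppose that for every $\lambda \in \Delta$, there exists $j$ such that $\NW_\lambda(\rho) < 1$ for all $\rho \in R_j$.
Then there exist $T \in \Z_{>0}$ and a map $J : \R_{>0}^n \to \{1,\dots,r\}$ with the following property: if $v^0 = \one$ and $v^{k+1} \in v^k R_{J(v^k)}$ for all $0 \le k < T$, then every coordinate of $v^T$ is less than $1$.
\end{lemma}

\begin{proof}
The function $\lambda \mapsto \min_j \max_{\rho \in R_j} \langle \lambda, \log\rho \rangle$ is continuous and negative on the compact set $\Delta$, so it is at most $-\delta$ for some $\delta > 0$.
Let $L \ge \delta$ be an upper bound on all the numbers $|\log\rho_i|$.
Set $\eta = \delta/(2L^2)$ and $\Phi(v) = \sum_i v_i^\eta$.

Given $v$, define $\lambda \in \Delta$ by $\lambda_i = v_i^\eta/\Phi(v)$, and let $J(v)$ be an index such that $\langle \lambda, \log\rho \rangle \le -\delta$ for all $\rho \in R_{J(v)}$.
We have $|\eta\log\rho_i| \le 1$, and $e^a \le 1 + a + a^2$ for $|a| \le 1$.
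Hence, for every $\rho \in R_{J(v)}$,
\[
  \frac{\Phi(v\rho)}{\Phi(v)} = \sum_i \lambda_i e^{\eta\log\rho_i} \le 1 - \eta\delta + \eta^2L^2 = 1 - \frac{\eta\delta}{2}.
\]
Choose $T$ with $n(1 - \eta\delta/2)^T < 1$.
Then $\Phi(v^T) < 1$, which implies the claim.
\end{proof}

The second lemma says that every weakly Paretian ordering agrees with one fixed weighted Nash welfare on any given finite set, provided that the set is suitably rescaled.

\begin{lemma}
\label{lem:weights}
Let $D$ be thick, and let $\succeq$ be a weakly Paretian welfare ordering on $D_0^n$.
Then there exists $\lambda \in \Delta$ with the following property.
For every finite $X \subseteq \K_{\ge 0}^n$ and every positive $b \in X$, there exists $t \in \K_{>0}^n$ such that $tX \subseteq D_0^n$ and
\[
  tb \succ tx \quad\text{for all } x \in X \text{ with } \NW_\lambda(x) < \NW_\lambda(b).
\]
\end{lemma}

\begin{proof}
Suppose that no such $\lambda$ exists.
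Then for each $\lambda \in \Delta$, there are a finite set $X_\lambda$ and a positive $b_\lambda \in X_\lambda$ such that, writing $Y_\lambda = \{x \in X_\lambda : \NW_\lambda(x) < \NW_\lambda(b_\lambda)\}$,
\begin{equation}
\label{eq:escape}
  \text{for every } t \in \K_{>0}^n \text{ with } tX_\lambda \subseteq D_0^n, \text{ some } x \in Y_\lambda \text{ satisfies } tx \succeq tb_\lambda.
\end{equation}
At least one such $t$ exists by thickness, so $Y_\lambda$ is nonempty.

For $x \in Y_\lambda$, replace each zero coordinate of $x$ by a small $\varepsilon \in \K_{>0}$, and call the result $\hat{x}$.
As $\varepsilon \to 0$, we have $\NW_\lambda(\hat x) \to \NW_\lambda(x)$, so we may choose $\varepsilon$ such that $\NW_\lambda(\hat x) < \NW_\lambda(b_\lambda)$ for all $x \in Y_\lambda$.
Let $R_\lambda = \{\hat x/b_\lambda : x \in Y_\lambda\}$.
The set of $\lambda' \in \Delta$ such that $\NW_{\lambda'}(\rho) < 1$ for all $\rho \in R_\lambda$ is open in $\Delta$ and contains $\lambda$.
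Finitely many of these open sets cover $\Delta$.
Denote the corresponding data by $(X_j, b_j, Y_j, R_j)$ for $j \in \{1,\dots,r\}$, and let $T$ and $J$ be given by Lemma~\ref{lem:steer}.

Let $V$ be the finite set of all products of at most $T$ vectors from $R_1 \cup \dots \cup R_r$, including the empty product $\one$.
By thickness, there exists $c \in \K_{>0}$ such that
\[
  cv \in D^n \quad\text{and}\quad (cv/b_j)X_j \subseteq D_0^n \qquad\text{for all } v \in V \text{ and all } j.
\]
We now construct a sequence $v^0 = \one, v^1, \dots, v^T$ in $V$.
Given $v^k$ with $k < T$, let $j = J(v^k)$ and $t = cv^k/b_j$.
By \eqref{eq:escape}, some $x \in Y_j$ satisfies $tx \succeq tb_j = cv^k$.
Set $v^{k+1} = v^k\hat x/b_j \in v^kR_j$.
Since $\hat x \ge x$, we have
\[
  cv^{k+1} = t\hat x \succeq tx \succeq cv^k.
\]
It follows that $cv^T \succeq c\one$.
On the other hand, every coordinate of $v^T$ is less than $1$ by Lemma~\ref{lem:steer}, so $c\one \succ cv^T$ because $\succeq$ is weakly Paretian.
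This is a contradiction.
\end{proof}

Lemma~\ref{lem:weights} refers only to finite sets of vectors, so it applies equally to public goods and to allocation under constraints.
We now derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:favorable}]
(b) $\Rightarrow$ (a): The ordering of vectors by $\NW_\lambda$ is a weakly Paretian welfare ordering.

(a) $\Rightarrow$ (b): Let $\succeq$ be the given ordering, and let $\lambda$ be as in Lemma~\ref{lem:weights}.
Take $\I \in \C$, and let $b$ maximize $\NW_\lambda$ among the positive vectors in $X(\I)$.
Apply the lemma to $X(\I)$ and $b$ to obtain $t$.
The instance $t\I$ is $D$-valued and belongs to $\C$, so it has a $\succeq$-optimal allocation $\A$ that satisfies $P$.
By scale invariance, $\A$ also satisfies $P$ in $\I$.
Since $t\,u(\A) \succeq tb$, the choice of $t$ gives
\begin{equation}
\label{eq:good}
  \NW_\lambda(u(\A)) \ge \NW_\lambda(b).
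\end{equation}

We claim that $\lambda$ is positive.
Let $\I$ be the unit instance from the definition of inclusiveness, so that $\A$ gives every agent at least two goods.
If $\lambda_i = 0$, then moving one good from agent~$i$ to an agent of positive weight yields a positive allocation with a strictly larger value of $\NW_\lambda$.
By \eqref{eq:good}, this contradicts the choice of $b$.

Since $\lambda$ is positive, $\NW_\lambda$ vanishes on every vector that is not positive.
Thus, in every instance of $\C$, inequality \eqref{eq:good} says that $\A$ is $\lambda$-optimal.
\end{proof}

The weights in Theorem~\ref{thm:favorable} need not be equal, even if $P$ treats the agents symmetrically.
For example, let $n = 2$, and let $P$ be the property of being $(2/3,1/3)$-optimal or $(1/3,2/3)$-optimal.
In the unit instance with six goods, $P$ requires the bundle sizes to be $4$ and $2$, whereas MNW gives three goods to each agent.
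However, equal weights are forced by approximate proportionality.

\begin{corollary}
\label{cor:uniform}
Let $D$ be thick, let $\C$ be the class of $\K_{>0}$-valued additive instances, and let $\succeq$ be a welfare ordering on $D_0^n$ that guarantees PROP$k$ for some $k$.
If $\succeq$ guarantees a scale-invariant property $P$, then every instance in $\C$ has an MNW allocation satisfying $P$.
\end{corollary}

\begin{proof}
The conjunction of $P$ and PROP$k$ is scale-invariant and inclusive.
Let $\lambda$ be given for it by Proposition~\ref{prop:refine} and Theorem~\ref{thm:favorable}.
In the unit instance with $m$ goods, take a $\lambda$-optimal allocation that is PROP$k$, and let $m_1,\dots,m_n$ be its bundle sizes.
Then $m_i \ge m/n - k$ for all $i$, so $m_i/m \to 1/n$ as $m \to \infty$.
For large $m$ and $i \ne j$, moving a good from $j$ to $i$ does not increase $\NW_\lambda$, and so
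\[
  \frac{\lambda_i}{m_i+1} \le \lambda_i\log\frac{m_i+1}{m_i} \le \lambda_j\log\frac{m_j}{m_j-1} \le \frac{\lambda_j}{m_j-1}.
\]
Letting $m \to \infty$ gives $\lambda_i \le \lambda_j$.
Hence, $\lambda = \one/n$.
\end{proof}

Since EF1 implies PROP$1$ for additive utilities, the corollary covers MHW and all other welfarist rules that guarantee EF1 on integer-valued instances.

\section{Arbitrary Tie-Breaking}
\label{sec:arbitrary}

Theorem~\ref{thm:favorable} does not say how to choose among the $\lambda$-optimal allocations.
In this section, we show that if the original rule guarantees the property, then this choice can be made by a fixed scale-invariant ordering.
Throughout the section, $\K = \R$ and $D = \R_{>0}$.

\begin{theorem}
\label{thm:arbitrary}
Let $P$ be a scale-invariant and inclusive property on a class $\C$.
The following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
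  \item Some welfare ordering guarantees $P$.
  \item There exist a scale-invariant welfare ordering $\succeq^*$ that guarantees $P$ and a positive $\lambda \in \Delta$ such that $\NW_\lambda(x) > \NW_\lambda(y)$ implies $x \succ^* y$.
\end{enumerate}
\end{theorem}

Let $\succ$ be a strict total order on $\R_{>0}^n$, and let $X \subseteq \R_{>0}^n$ be finite.
We call $b \in X$ \emph{selectable in $X$} if $tb$ is the $\succ$-maximum of $tX$ for some positive $t$.
Our goal is an invariant order that only picks selectable vectors.
We first handle finitely many sets.

\begin{lemma}
\label{lem:finite}
Let $\succ$ be a strict total order on $\R_{>0}^n$, let $X_1,\dots,X_r \subseteq \R_{>0}^n$ be finite and nonempty, and let $G$ be the multiplicative group generated by their elements.
Then there is a strict total order on $G$, invariant under multiplication by elements of $G$, whose maximum on each $X_j$ is selectable in $X_j$.
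\end{lemma}

\begin{proof}
The group $G$ is abelian, finitely generated, and torsion-free.
We therefore identify it with $\Z^m$ for some $m$ and write it additively in this proof.
Rescaling by an element of $G$ then becomes translation.

For $k \in \Z_{>0}$, let $\Sigma_k$ be the set of all sums that consist of exactly $k$ terms from each of $X_1,\dots,X_r$, with repetitions allowed.
Let $z_k$ be the $\succ$-maximum of the finite set $\Sigma_k$.
We make the following observation.
\begin{quote}
$(\ast)$ If $b$ is one of the terms from $X_j$ in some representation of $z_k$, then $b$ is selectable in $X_j$.
\end{quote}
Indeed, the translate $(z_k - b) + X_j$ is contained in $\Sigma_k$, and the image of $b$ in it is $z_k$.

Fix one representation of each $z_k$.
By the pigeonhole principle, there exist $h_1 \in X_1, \dots, h_r \in X_r$ such that for infinitely many $k$, each $h_j$ occurs at least $k/|X_j|$ times among the terms from $X_j$.
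Let $E$ be the set of pairs $(j,b)$ with $b \in X_j$, and let $d_e = b - h_j$ for $e = (j,b)$.
Call $e \in E$ \emph{reversible} if there exist non-negative integers $(p_f)_{f \in E}$ with $p_e \ge 1$ and $\sum_f p_fd_f = 0$.

If $e = (j,b)$ is reversible, then $b$ is selectable in $X_j$.
To see this, take one of the infinitely many $k$ above, large enough that each $h_{j'}$ occurs at least $\sum_f p_f$ times.
For every $f = (j',b') \in E$, replace $p_f$ occurrences of $h_{j'}$ by $b'$, using disjoint occurrences for different $f$.
The sum is unchanged, and $b$ now occurs among the terms from $X_j$, so $(\ast)$ applies.

If $e$ is not reversible, then $-d_e$ is not a non-negative rational combination of the vectors $d_f$.
By Farkas' lemma over $\Q$, there is a linear functional $\ell_e$ with $\ell_e(d_f) \le 0$ for all $f \in E$ and $\ell_e(d_e) < 0$.
Let $\ell$ be the sum of these functionals, with $\ell = 0$ if there are none.
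Then $\ell(b) \le \ell(h_j)$ for all $b \in X_j$, with equality only if $(j,b)$ is reversible.
Hence, every maximizer of $\ell$ on $X_j$ is selectable in $X_j$.
Ordering $\Z^m$ by $\ell$ and breaking ties lexicographically gives the desired order.
\end{proof}

Next, we pass to all finite sets at once and identify the weights.
The second step is the standard separation argument for invariant orderings \citep[see][]{dAspremontGe02}.

\begin{lemma}
\label{lem:invariant}
Let $\succ$ be a strict total order on $\R_{>0}^n$ such that $x \succ y$ whenever $x \ge y$ and $x \ne y$.
Then there exist a strict total order $\succ^*$ on $\R_{>0}^n$ and $\lambda \in \Delta$ such that
\begin{enumerate}[label=(\roman*)]
  \item $x \succ^* y$ implies $tx \succ^* ty$ for all positive $t$;
  \item the $\succ^*$-maximum of every finite nonempty set $X$ is selectable in $X$;
  \item $x \succ^* y$ whenever $x \ge y$ and $x \ne y$;
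  \item $x \succ^* y$ whenever $\NW_\lambda(x) > \NW_\lambda(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a Boolean variable ``$x \succ^* y$'' for each ordered pair of distinct positive vectors.
The axioms of a strict total order, together with (i) and (ii), form a family of constraints, each involving finitely many variables.
Any finite subfamily can be satisfied by Lemma~\ref{lem:finite}, applied to the sets $X$ that it mentions and to the singletons of all vectors that it mentions.
By the compactness theorem of propositional logic, the whole family can be satisfied.

If $x \ge y$ and $x \ne y$, then only $x$ is selectable in $\{x,y\}$, so (iii) follows from (ii).

For (iv), let $Q = \{\log x : x \succ^* \one \text{ or } x = \one\}$.
By (i) and transitivity, $Q$ is closed under addition.
The convex hull of $Q$ contains no vector whose coordinates are all negative.
Otherwise, perturbing the coefficients to rational numbers and clearing denominators would give such a vector in $Q$, contradicting (iii).
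Separating this convex hull from the open negative orthant yields $\lambda \in \Delta$ with $\langle \lambda, q \rangle \ge 0$ for all $q \in Q$.
If $\NW_\lambda(x) > \NW_\lambda(y)$, then $\log(y/x) \notin Q$.
Thus $\one \succ^* y/x$, and $x \succ^* y$ by (i).
\end{proof}

It remains to deal with vectors that have zero coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
The implication (b) $\Rightarrow$ (a) is immediate.

(a) $\Rightarrow$ (b): Let $\succ$ be the strict refinement of an ordering that guarantees $P$, so that every $\succ$-optimal allocation satisfies $P$.
Apply Lemma~\ref{lem:invariant} to the restriction of $\succ$ to positive vectors, and obtain $\succ^*$ and $\lambda$.
For $\I \in \C$, let $b(\I)$ be the $\succ^*$-maximum of the positive vectors in $X(\I)$.
By (iv), $b(\I)$ maximizes $\NW_\lambda$ among these vectors.

We first show that $\lambda$ is positive.
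Let $\I$ be the unit instance from the definition of inclusiveness.
By (ii), there exists $t$ such that $t\,b(\I)$ is the $\succ$-maximum of the positive vectors in $X(t\I)$.
A $\succ$-optimal allocation of $t\I$ satisfies $P$, so it gives every agent at least two goods.
In particular, it is positive, and so its utility vector in $\I$ is $b(\I)$.
If some $\lambda_i$ were $0$, then moving a good from agent~$i$ to an agent of positive weight would give a positive vector with a larger value of $\NW_\lambda$, which is impossible.

Extend $\succ^*$ to $\R_{\ge 0}^n$ by placing all vectors that are not positive in one indifference class below the positive vectors.
The result $\succeq^*$ is a scale-invariant welfare ordering, and $\NW_\lambda(x) > \NW_\lambda(y)$ still implies $x \succ^* y$.
The $\succeq^*$-optimal allocations of an instance $\I \in \C$ are those with utility vector $b = b(\I)$.

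To see that they satisfy $P$, replace every zero coordinate of every $x \in X(\I)$ by $\varepsilon > 0$, and call the result $\hat x$.
Since $\lambda$ is positive, we may choose $\varepsilon$ so that $\NW_\lambda(\hat x) < \NW_\lambda(b)$ whenever $x$ is not positive.
Then $b$ is the $\succ^*$-maximum of $\{\hat x : x \in X(\I)\}$.
By (ii), there exists $t$ such that $tb \succ t\hat x$ for all $x \in X(\I) \setminus \{b\}$.
As $t\hat x \ge tx$, the vector $tb$ is the $\succ$-maximum of $X(t\I)$.
Hence, every allocation with utility vector $b$ in $\I$ satisfies $P$ in $t\I$, and therefore in $\I$.
\end{proof}

\section{Optimal Guarantees}
\label{sec:applications}

We now apply Theorem~\ref{thm:favorable} to specific notions.
Fix a thick set $D$.
We call a property \emph{attainable} on a class if some weakly Paretian welfare ordering on $D_0^n$ is compatible with it.
By Proposition~\ref{prop:refine}, a property that is not attainable is not guaranteed by any welfare ordering, whether weakly Paretian or not.

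\subsection{Additive Instances}

\begin{theorem}
\label{thm:additive}
Let $n \ge 2$, let $D$ be thick, and let $\alpha \in (0,1]$.
On the class of additive instances,
\begin{enumerate}[label=(\roman*)]
  \item $\alpha$-MMS is attainable if and only if $\alpha \le \pi_n$;
  \item $\alpha$-PMMS is attainable if and only if $\alpha \le \pi_2 = (\sqrt5-1)/2$;
  \item $1$-out-of-$d$ MMS is attainable if and only if $d \ge 2n-1$.
\end{enumerate}
In each attainable case, MNW guarantees the property.
\end{theorem}

The proof uses a parametrized version of the tight instance of \citet{CaragiannisKuMo19}.
For rational $s, \theta$ with $0 < s \le 1$ and $0 < \theta < 1$, let $\I(s,\theta)$ be the following additive instance.
\begin{itemize}
  \item There is a set $C$ of $2n-2$ goods, each worth $1/(2n-2)$ to agent~$1$.
  \item For each $j \in \{2,\dots,n\}$, there are goods $g_j$ and $h_j$ with $u_j(g_j) = 1$, $u_j(h_j) = s$, $u_1(g_j) = \theta/s$, and $u_1(h_j) = \theta s$.
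  \item All other values are $0$.
\end{itemize}

\begin{lemma}
\label{lem:hard}
Let $\lambda \in \Delta$ be positive with $\lambda_1 \le \lambda_j$ for all $j$.
The only $\lambda$-optimal allocation of $\I(s,\theta)$ is the allocation $\A$ with $A_1 = C$ and $A_j = \{g_j,h_j\}$ for $j \ge 2$.
\end{lemma}

\begin{proof}
A $\lambda$-optimal allocation $\B$ is positive and gives each good to an agent who values it.
Hence, $\B$ arises from $\A$ by moving to agent~$1$ one good from each agent $j$ in some set $S \subseteq \{2,\dots,n\}$.
Let $x_j$ be agent~$1$'s value for the good taken from $j$.
Whether this good is $g_j$ or $h_j$, the utility of agent~$j$ is divided by $1 + x_j/\theta$.
If $S \ne \varnothing$, then
\[
  \frac{\NW_\lambda(u(\B))}{\NW_\lambda(u(\A))}
  = \Bigl(1 + \sum_{j \in S} x_j\Bigr)^{\lambda_1}\prod_{j \in S}\Bigl(1 + \frac{x_j}{\theta}\Bigr)^{-\lambda_j}
  \le \prod_{j \in S}\left(\frac{1+x_j}{1+x_j/\theta}\right)^{\lambda_1} < 1,
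\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
($\Leftarrow$) \citet{CaragiannisKuMo19} proved that for additive utilities, every MNW allocation is $\pi_n$-MMS, $\pi_2$-PMMS, and EF1.
It is well known that EF1 implies $1$-out-of-$(2n-1)$ MMS.
Indeed, after removing at most $n-1$ goods, the remaining goods are worth at most $n \cdot u_i(A_i)$ to agent~$i$, and at least $n$ of any $2n-1$ disjoint bundles contain no removed good.

($\Rightarrow$) Suppose that the property is attainable, and let $\lambda$ be given by Theorem~\ref{thm:favorable}.
After renaming the agents, we may assume that $\lambda_1$ is the smallest weight.
By Lemma~\ref{lem:hard}, the allocation $\A$, in which agent~$1$ has utility $1$, satisfies the property in every instance $\I(s,\theta)$.

(i) Consider the $n$ bundles $\{g_2\},\dots,\{g_n\}$, and $C \cup \{h_2,\dots,h_n\}$.
They show that
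\[
  1 \ge \alpha\,\mu_1^n(M) \ge \alpha \cdot \min\{\theta/s,\; 1 + (n-1)\theta s\}.
\]
Let $\theta \to 1$ and $s \to \pi_n$.
Since $1/\pi_n = 1 + (n-1)\pi_n$, we get $\alpha \le \pi_n$.

(ii) The bundles $\{g_2\}$ and $C \cup \{h_2\}$ partition $A_1 \cup A_2$, so $1 \ge \alpha \cdot \min\{\theta/s,\, 1 + \theta s\}$.
Letting $\theta \to 1$ and $s \to \pi_2$ gives $\alpha \le \pi_2$.

(iii) Take $s = 1$ and $\theta > 1 - 1/(2n-2)$.
Pair each of the $2n-2$ goods outside $C$ with a different good of $C$.
Every pair is worth more than $1$ to agent~$1$, so $\mu_1^d(M) > 1$ for all $d \le 2n-2$.
Hence, $d \ge 2n-1$.
\end{proof}

Parts (i) and (iii) separate welfarist rules from general rules.
There always exist allocations that are $7/9$-MMS \citep{HuangZh25}, as well as allocations that are $1$-out-of-$4\lceil n/3\rceil$ MMS \citep{AkramiGaSh24}, and both guarantees survive Pareto improvements.

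\subsection{Subadditive Instances}

For subadditive utilities, MNW is no longer EF1.
\citet{WuLiGa21} proved that every MNW allocation is $1/4$-EF1, in a model with budget constraints that includes ours when the budgets are large.
We show that no welfarist rule does better, by adapting their tight example.

\begin{theorem}
\label{thm:subadditive}
Let $n \ge 2$, let $D$ be thick, and let $\alpha \in (0,1]$.
On the class of subadditive instances, $\alpha$-EF1 is attainable if and only if $\alpha \le 1/4$.
The same holds on the class of XOS instances.
\end{theorem}

\begin{proof}
($\Leftarrow$) This is the result of \citet{WuLiGa21}.

($\Rightarrow$) Let $\lambda$ be given by Theorem~\ref{thm:favorable}, and assume that $\lambda_1 \le \lambda_2$.
Fix an integer $k \ge 2$ and a rational $\theta \in (0,1)$.
The goods are a good $c$, a set $H$ of $k$ goods, and a good $c_j$ for each $j \ge 3$.
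The utilities are
\[
  u_1(S) = \max\Bigl\{|S \cap \{c\}|,\; \frac{4\theta}{k}\,|S \cap H|\Bigr\}, \qquad
  u_2(S) = |S \cap H|, \qquad
  u_j(S) = |S \cap \{c_j\}| \ \text{ for } j \ge 3.
\]
All of these functions are XOS.
Let $\A$ give $c$ to agent~$1$, $H$ to agent~$2$, and $c_j$ to each agent $j \ge 3$.

Consider an allocation in which agent~$2$ misses a fraction $x > 0$ of $H$.
The ratio of its weighted Nash welfare to that of $\A$ is at most
\[
  \max\{1, 4\theta x\}^{\lambda_1}(1-x)^{\lambda_2} \le \max\{1-x,\, 4\theta x(1-x)\}^{\lambda_1} < 1.
\]
Thus, a $\lambda$-optimal allocation gives all of $H$ to agent~$2$.
Since it is positive, it must be $\A$.
Therefore, $\A$ is $\alpha$-EF1, which means that $1 \ge \alpha \cdot 4\theta(k-1)/k$.
Letting $\theta \to 1$ and $k \to \infty$ gives $\alpha \le 1/4$.
\end{proof}

\subsection{Normalized Instances}

A common way to remove the influence of scales is to divide each agent's utilities by her value for all goods before applying a welfarist rule.
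This amounts to considering only \emph{normalized} instances, in which $u_i(M) = 1$ for all $i$.
Examples are the normalized $p$-mean rules of \citet{EckartPsVe24} and normalized leximin.
Normalized instances are not closed under rescaling, so Theorem~\ref{thm:favorable} does not apply to them directly.
Nevertheless, nearly the same bounds hold for anonymous rules.

\begin{theorem}
\label{thm:normalized}
Let $n \ge 3$, let $\alpha \in (0,1]$, and let $\succeq$ be an anonymous welfare ordering on $\R_{\ge 0}^n$.
Suppose that in every normalized additive instance, all $\succeq$-optimal allocations satisfy $P$.
\begin{enumerate}[label=(\roman*)]
  \item If $P$ is $\alpha$-MMS, then $\alpha \le \pi_{n-1}$.
  \item If $P$ is $\alpha$-PMMS, then $\alpha \le \pi_2$.
  \item If $P$ is $1$-out-of-$d$ MMS with $d \ge 2$, then $d \ge 2n-2$.
\end{enumerate}
\end{theorem}

We normalize an instance by adding one valuable good and one agent who wants only that good.
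This device was used by \citet[Section~3.3]{CelineSuYu24} for additive welfarist rules and EF1.

\begin{proof}
Let $D = (0,1/2]$, and define a welfare ordering on $D_0^{n-1}$ by setting $x \succeq' y$ if and only if $(x,1) \succeq (y,1)$.
Let $\I$ be a $D$-valued additive instance with $n-1$ agents and set of goods $M$.
Form $\I^+$ by adding an agent~$n$ and a good $z$, where $u_i(z) = 1 - u_i(M)$ for $i < n$, $u_n(z) = 1$, and $u_n(M) = 0$.
The instance $\I^+$ is normalized and has a positive allocation.

We claim that if $\A$ is $\succeq'$-optimal in $\I$, then $\A^+ = (A_1,\dots,A_{n-1},\{z\})$ is $\succeq$-optimal in $\I^+$.
Let $\B$ be any allocation of $\I^+$.
Obtain $\B'$ from $\B$ by giving $z$ to agent~$n$ and giving her other goods to agent~$1$.
If $z \in B_n$, then $u(\B') \ge u(\B)$.
If $z \in B_i$ for some $i < n$, then $u_n(B_n) = 0$ and $u_i(B_i) \le 1$, so exchanging coordinates $i$ and $n$ of $u(\B)$ gives a vector that is at most $u(\B')$.
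In both cases, $u(\B') \succeq u(\B)$, using anonymity in the second case.
Moreover, $u(\A^+) \succeq u(\B')$ by the choice of $\A$.
This proves the claim, and so $\A^+$ satisfies $P$.

For $i < n$, we have $u_i(z) \ge u_i(M)$, and hence $\mu_i^{k+1}(M \cup \{z\}) \ge \mu_i^k(M)$ for all $k \ge 1$.
The pairwise shares among the first $n-1$ agents are the same in $\A$ and $\A^+$.
It follows that, for $n-1$ agents, $\succeq'$ guarantees $\alpha$-MMS in case (i), $\alpha$-PMMS in case (ii), and $1$-out-of-$(d-1)$ MMS in case (iii).
Since $D$ is thick, Proposition~\ref{prop:refine} and Theorem~\ref{thm:additive} give the three bounds.
\end{proof}

MNW is anonymous, so the bound in (ii) is tight, and the best factor in (i) lies between $\pi_n$ and $\pi_{n-1}$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that, for scale-invariant and inclusive properties, weighted Nash rules are as powerful as all welfarist rules combined.
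A question about infinitely many possibly irregular orderings thereby becomes a question about one vector of weights.
In particular, the $\Theta(1/\sqrt n)$ maximin share guarantee of MNW is a limitation of welfarism itself, and it remains in place when utilities are integers or when an anonymous rule normalizes them.

Our bounds do not apply to rules that use more information than the utility vectors.
Most notably, we leave open whether such a rule can combine EF1 and Pareto optimality with a constant fraction of the maximin share.
Within welfarism, it would be interesting to close the gap between $\pi_n$ and $\pi_{n-1}$ for normalized instances, and to remove anonymity from Theorem~\ref{thm:normalized}.
Another direction is to study lotteries over welfare orderings, for which a rescaling would have to defeat many orderings at once.

\end{document}
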